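\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Hay's strict closure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hay characterized the open projections of an operator algebra by a
strict density property of multiplier algebras, extending a theorem of
Wells. We give a short, self-contained proof. The difficult direction
uses only Mazur's theorem and one Cauchy sequence. We do not assume the
earlier theorems of Hay and of Blecher, Hay and Neal on open projections.
Their difficult implications follow from the same argument, as does the
extension to Jordan operator algebras due to Blecher and Neal.
\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

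Let $A$ be a closed subalgebra of a $C^*$-algebra $B$. Neither algebra
needs a unit. For a closed subspace $X\subset B$ we identify $X^{**}$
with $X^{\perp\perp}$, the weak* closure of $X$ in $B^{**}$. A \emph{cai}
is a two-sided contractive approximate identity.

Let $p\in B^{**}$ be an \emph{open} projection, that is, the weak* limit
of an increasing net of positive elements of $B$. Put
\[
 C=pB^{**}p\cap B,\qquad D=A\cap C=\{a\in A: pap=a\}.
\]
Then $C$ is a $C^*$-algebra and $CBC\subset C$. Following \cite{BHN},
$p$ is \emph{open in $A^{**}$} if $p\in D^{\perp\perp}$. In that case
$D=pA^{**}p\cap A$ is called the \emph{hereditary subalgebra of $A$
supported by $p$}.

For a closed subalgebra $E\subset B$ with a cai, let
\[
 M(E)=\{\eta\in E^{\perp\perp}:\eta E\subset E,\ E\eta\subset E\}.
\]
Whether or not $D$ has a cai, let
\[
 M(C:D)=\{\eta\in M(C):\eta D\subset D,\ D\eta\subset D\}.
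\]
The \emph{strict topology} $\beta_C$ on $M(C)$ is given by the seminorms
$\eta\mapsto\|\eta c\|$ and $\eta\mapsto\|c\eta\|$, for $c\in C$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(0)] $p\in A^{\perp\perp}$.
\item[(1)] $p$ is open in $A^{**}$.
\item[(2)] $M(C:D)$ is the $\beta_C$-closure of $D$ in $M(C)$.
\item[(3)] $p$ lies in the $\beta_C$-closure of $D$ in $M(C)$.
\end{enumerate}
If these hold, then $D$ is a hereditary subalgebra of $A$, it contains a
cai for $C$, and $M(C:D)=M(D)$.
\end{theorem}

For unital $A$ this is the main theorem of Hay
\cite[Theorems 3 and 11]{Hay10}, which extends a theorem of Wells on
uniform algebras \cite{Wells}. Hay treats (0) and (1) as the same
hypothesis, by quoting \cite[Theorem 2.4]{BHN}. That equivalence is itself
substantial and rests on the main theorem of \cite{Hay07}. We list (0)
separately and prove everything from it.

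\subsection*{Previously known proofs}
The proof in \cite{Hay10} starts from the results of \cite{Hay07,BHN}.
It establishes three Glicksberg-type lemmas, leading to a decomposition
of $D^\perp$, and combines them with Taylor's description of the strictly
continuous functionals \cite{Taylor}. The converse uses factorization of
functionals on a $C^*$-algebra.

Much of this can be bypassed once $D$ is known to contain a cai for $C$,
because the usual proof that a $C^*$-algebra is strictly dense in its
multiplier algebra then gives (2). The real difficulty is to obtain such
a cai from (0). The shortest route I know in the literature is Blecher's
simplification \cite{Blecher} of \cite{Hay07}. It has five steps.
\begin{enumerate}
\item[(a)] Prove that $\dist(x,\{y\in X:py=y\})=\|(1-p)x\|$ for $x$ in a
suitable subspace $X$ \cite[Proposition 3.1]{Hay07}. This uses duality,
proximinality of right ideals in $C^*$-algebras, and the closed range
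theorem. It is quoted without proof in \cite{Blecher}.
\item[(b)] Deduce an approximate peak interpolation theorem
\cite[Proposition 3.2]{Hay07}.
\item[(c)] Interpolate under a net decreasing to $1-p$, and use a Hilbert
space estimate, to approximate $p$ weak* by elements $a=pa$ of $A$
\cite[Theorem 3.3]{Blecher}.
\item[(d)] Multiply left-handed and right-handed approximants to get
$p\in D^{\perp\perp}$ \cite[proof of Theorem 3.4]{Blecher}.
\item[(e)] Extract a cai by a convexity argument
\cite[Proposition 2.5.8]{BLM}.
\end{enumerate}

\subsection*{What is new}
The contribution is Lemma~\ref{key} and its proof, which replace all of
(a)--(e). We apply the convexity argument first, in the quotient $B/A$.
An explicit iteration then moves the resulting approximate identity into
$A\cap C$. This uses no positivity, involution or multiplication in the
bidual, and it works in any Banach algebra. The remaining implications
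are proved directly, without the Glicksberg-type lemmas, Taylor's theorem
or a factorization theorem.

The techniques have classical sources. Convex combinations of an
approximate identity are used as in Arveson's construction of
quasicentral approximate units \cite{Arveson}. The iteration is the
successive approximation familiar from the open mapping theorem. It can
be viewed as an approximate form of Rudin's criterion for a sum of two
subspaces to be closed \cite{Rudin}. The series in the proof of
(3)$\Rightarrow$(1) is a standard device from Cohen factorization in
$C^*$-algebras.

\section{The lemma}

If $p$ belonged to $A$, the map $x\mapsto pxp$ would send $A$ into
$A\cap C$. In its place we use two nearly equal maps, one preserving $A$
and the other taking values in $C$.

\begin{lemma}\label{key}
Let $A$ and $C$ be closed subalgebras of a Banach algebra $B$, with
$CBC\subset C$. Suppose that $C$ has a cai $(e_t)$ such that
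$\varphi(e_t)\to0$ for every $\varphi\in A^\perp$. Then
\begin{equation}\label{dist}\tag{$*$}
 \dist(c,A\cap C)=\dist(c,A)\qquad(c\in C),
\end{equation}
and $A\cap C$ contains a cai for $C$.
\end{lemma}

\begin{proof}
The hypothesis says that $e_t+A\to0$ weakly in $B/A$. By Mazur's theorem,
a convex set has the same weak and norm closures. So for each pair
$s=(t,n)$, with $n\ge1$ an integer, there are
\[
 f_s\in\operatorname{conv}\{e_r:r\ge t\}\quad\text{and}\quad a_s\in A
 \quad\text{with}\quad \|a_s-f_s\|<1/n .
\]
With the product order on the pairs, $(f_s)$ is again a cai for $C$.

Fix $c_0\in C$ and a summable sequence of positive numbers $\delta_k$
with $\delta_0>\dist(c_0,A)$. Choose $x_0\in A$ with
$\|x_0-c_0\|<\delta_0$. Given $x_k\in A$ and $c_k\in C$ with
$\|x_k-c_k\|<\delta_k$, put
\[
 x_{k+1}=a_sx_ka_s\in A,\qquad c_{k+1}=f_sx_kf_s\in C,
\]
where $s=(t,n)$ is so large that
\begin{align*}
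 \|x_{k+1}-c_{k+1}\|&\le 3\|x_k\|/n<\delta_{k+1},\\
 \|c_{k+1}-c_k\|&\le\|x_k-c_k\|+\|f_sc_kf_s-c_k\|<\delta_k .
\end{align*}
Then $(c_k)$ and $(x_k)$ converge to a common limit, which lies in
$A\cap C$ and is within $\sum_k\delta_k$ of $c_0$. This sum can be taken
arbitrarily close to $\dist(c_0,A)$. That proves the inequality $\le$ in
\eqref{dist}, and the reverse inequality is trivial.

By \eqref{dist} there are $g_s\in A\cap C$ with $\|g_s-f_s\|<1/n$. The
contractions $d_s=\frac{n}{n+1}g_s$ satisfy $\|d_s-f_s\|\to0$, so they
form a cai for $C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use two textbook facts \cite[Sections 1.4 and 3.7]{Pedersen}. First,
the $C^*$-algebra $C$ has a cai $(e_t)$ of positive elements. Second,
$B^{**}$ is the von Neumann algebra generated by $B$ on the Hilbert space
$H$ of its universal representation. There the weak* topology equals the
weak operator topology, since $B^*$ is spanned by states and every state
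is a vector state.

Positive elements of $B$ increasing to $p$ lie in $C$. Hence $p$ belongs
to $C^{\perp\perp}$, it is the identity of $M(C)$, and $pH$ is the closed
span of $CH$. Consequently \emph{every cai for $C$ converges to $p$
strongly, and hence weak*}.

\medskip\noindent
\textbf{(0)$\Rightarrow$(2).}
For $\varphi\in A^\perp$ we have $\varphi(e_t)\to\varphi(p)=0$. By
Lemma~\ref{key}, $D$ contains a cai $(d_s)$ for $C$. Let
$\eta\in M(C:D)$. Then $\eta d_s\in D$, and for every $c\in C$,
\[
 \eta(d_sc)\to\eta c,\qquad (c\eta)d_s\to c\eta
\]
in norm. So $\eta$ is in the strict closure of $D$. Conversely, suppose
that a net $(x_i)$ in $D$ converges strictly to $\eta\in M(C)$. For
$d\in D$, the norm limits $\eta d=\lim x_id$ and $d\eta=\lim dx_i$ lie in
$D$. So $\eta\in M(C:D)$.

\medskip\noindent
\textbf{(2)$\Rightarrow$(3).}
The identity $p$ of $M(C)$ belongs to $M(C:D)$.

\medskip\noindent
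\textbf{(3)$\Rightarrow$(1).}
Let $(x_i)$ be a net in $D$, possibly unbounded, converging strictly to
$p$. It suffices to show that $x_i\to p$ strongly. Since $x_i-p$ vanishes
on $(1-p)H$, we need only consider a unit vector $\xi_0\in pH$.

Choose terms $u_0,u_1,\dots$ of $(e_t)$ successively so that the vectors
$\xi_{k+1}=\xi_k-u_k\xi_k\in pH$ satisfy $\|\xi_{k}\|\le4^{-k}$. Then
$\xi_0=\sum_{k\ge0}u_k\xi_k$. Put
$c=(\sum_{k\ge0}4^{-k}u_k^2)^{1/2}\in C$. Since $u_k^2\le4^kc^2$, the
$C^*$-identity gives $\|yu_k\|\le2^k\|yc\|$ for all $y\in B^{**}$.
Therefore
\[
 \|(x_i-p)\xi_0\|\le\sum_{k\ge0}2^k4^{-k}\|(x_i-p)c\|
 =2\|(x_i-p)c\|\longrightarrow0 .
\]

\medskip\noindent
\textbf{(1)$\Rightarrow$(0).}
This holds because $D\subset A$.

\medskip\noindent
\textbf{The final assertions.}
By (1), $D$ is the hereditary subalgebra of $A$ supported by $p$, and we
have found a cai $(d_s)$ for $C$ in $D$. If $\eta\in M(C:D)$, then the
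elements $\eta d_s$ of $D$ converge weak* to $\eta p=\eta$. Thus
$\eta\in D^{\perp\perp}$, and so $\eta\in M(D)$. Conversely, let
$\eta\in M(D)\subset C^{\perp\perp}$. For $c\in C$, the norm limits
$\eta c=\lim(\eta d_s)c$ and $c\eta=\lim c(d_s\eta)$ lie in $C$. So
$\eta\in M(C:D)$. \qed

\section{Consequences}

The proof of Theorem~\ref{main} is complete. We note three known results
that now follow in a few lines.

\subsection*{One-sided ideals}
Assume (0), and consider the closed right ideal $J=\{a\in A:pa=a\}$ of
$A$. It contains $(d_s)$. If $a\in J$, then $aa^*\in C$, and so
\[
 \|a-d_sa\|^2=\|(1-d_s)aa^*(1-d_s)^*\|\le2\|aa^*-d_saa^*\|\to0 .
\]
Thus $J$ has a left contractive approximate identity converging weak* to
$p$. This is the difficult direction of the main theorem of \cite{Hay07}.
The statement for left ideals is symmetric. Either statement trivially
implies (0). Hence our proof of Theorem~\ref{main} covers each of the
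four descriptions of ``open in $A^{**}$'' listed in \cite{Hay10}.

\subsection*{Generating subalgebras}
Suppose that $A$ has a cai and generates $B$ as a $C^*$-algebra. A weak*
cluster point $e$ of the cai is an identity for $A^{\perp\perp}$. It is a
contractive idempotent, hence selfadjoint, so it also acts as an identity
on the adjoints of elements of $A$. Thus $e=1_{B^{**}}$.
Theorem~\ref{main} with $p=1_{B^{**}}$ shows that $M(A)$ is the strict
closure of $A$ in $M(B)$, which is \cite[Corollary 4]{Hay10}.

\subsection*{Jordan operator algebras}
The proof of Lemma~\ref{key} uses only that $A$ is a closed subspace with
$axa\in A$ for all $a,x\in A$. This holds if $A$ is closed under the
Jordan product $a\circ x=\frac12(ax+xa)$, because
$axa=2a\circ(a\circ x)-a^2\circ x$. So for a closed Jordan subalgebra $A$
of a $C^*$-algebra $B$, every open projection $p\in B^{**}$ lying in
$A^{\perp\perp}$ is a weak* limit of contractions $d_s=pd_sp$ in $A$.
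This is the Jordan version of Hay's theorem. Blecher and Neal
\cite[Section 4]{BN} proved it using peak interpolation and variants of
$C^*$-algebraic results of L.~G.~Brown.

\end{document}
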